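\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Optimal estimation of non-linear functionals of trawl processes
without moment or memory conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which power functionals $\int_0^\infty a(s)^p\dd s$, $p>1$, of a
trawl function $a$ can be estimated at rate $\sqrt{n\Delta_n}$ from $n$
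observations with mesh $\Delta_n$, whatever the memory of the process. For every
L\'evy seed, the answer is $p\geq3/2$. In this range a single monotone plug-in
estimator, with no bandwidth or lag window to select, is asymptotically Gaussian
for every trawl process. It needs no moments and no smoothness or decay rate of
$a$, and it handles general test functions. Below $3/2$ no estimator has this
rate at every $a$. There we find the exact condition,
$\int_0^\infty s\,a(s)^{2p-1}\dd s<\infty$, under which the rate is available
for all seeds. We also find the minimax rates under polynomial decay, and the
same estimator attains them. The proofs use a martingale indexed by the height
of the trawl set. It also gives a concentration inequality that is free of both
the seed and the trawl function, and hence a finite-sample test for finite-range
dependence.
\end{abstract}

\section{Introduction}

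A trawl process $X_t=L(A_t)$ records the mass that a L\'evy basis $L$ gives to a
planar set $A_t$ sliding along the time axis \cite{BN}. The basis fixes the
marginal law, which can be any infinitely divisible law. The profile $a$ of the
set, called the \emph{trawl function}, fixes the serial dependence. Any
continuous, non-increasing and integrable $a$ is allowed, so heavy tails and
very long memory can be combined freely. With a Poisson basis, $X$ is the
occupancy of an $M/G/\infty$ queue.

Parametric inference for these models is developed in \cite{BLSV14,BLSV23},
among others. Non-parametric estimation of $a$ from
$(X_{k\Delta_n})_{k=0}^n$ was studied by Goldenshluger \cite{Gold} for queues,
and by Sauri and Veraart \cite{SV} for seeds with finite fourth moment. A related
high-frequency test of Gaussianity is given in \cite{NS}. Sauri \cite{S} used the
estimator of \cite{SV}, a differenced sample autocovariance, to estimate
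\[
\Psi_t(g)=\int_0^tg(a(s))\dd s,\qquad \Lambda_t(g)=\int_t^\infty g(a(s))\dd s .
\]
His aim was inference that needs no tuning parameter and is insensitive to
memory. For the tail functional $\Lambda$ he obtained such a central limit
theorem (CLT) when $g(x)=\mathrm O(|x|^p)$ at zero with $p>3$. It requires more
than six moments and a polynomial bound on $a'$. For $g(x)=x^2$ his estimator of
$\Lambda_0$ converges to twice the target. A lag window repairs this, but the
admissible windows depend on the unknown memory. The CLTs of \cite{S} for
$\Lambda$ do not cover powers below $2$, and the test of finite-range dependence
proposed there has a degenerate limit under the null hypothesis. It remained
unclear which of these restrictions belong to the method and which to the
problem. This paper answers that question.

\subsection*{Main contributions}

We replace the sample autocovariance by the empirical characteristic function of
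the increments, and we use the monotonicity of $a$. This gives one estimator
$\tilde a$, which we plug into every functional.
\begin{enumerate}
\item For every trawl process, the empirical characteristic function at lag $l$
concentrates like an average of $n/l$ independent bounded variables, with an
absolute constant (Theorem \ref{T:conc}). This yields a test of finite-range
dependence that is valid for every sample size.
\item For every trawl process, $\tilde a$ is consistent in $L^1(0,\infty)$
(Theorem \ref{T:cons}). Its functionals satisfy a CLT at rate $\sqrt{n\Delta_n}$
for all $p\geq3/2$, and for $1<p<3/2$ provided that
$\int s\,a(s)^{2p-1}\dd s<\infty$ (Theorem \ref{T:clt}).
\item These conditions cannot be improved by any estimator. The exponent $3/2$ is
sharp for each seed (Theorem \ref{T:thr}), and the integral condition is sharp for
each compound Poisson seed. If $a(s)=\mathrm O(s^{-\alpha})$, the minimax rate
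over all seeds is $(n\Delta_n)^{-\min(1/2,\,p-1/\alpha)}$, with an extra
$\sqrt{\log(n\Delta_n)}$ when the two exponents agree. The estimator attains it
without knowing $\alpha$ or the seed (Theorem \ref{T:minimax}).
\end{enumerate}

Several ingredients have a history. Characteristic functions of increments
underlie the codifference \cite{KT} and Fourier methods for L\'evy-driven moving
averages \cite{BOP}. Concave majorants go back to Grenander \cite{Gren}, and shape
constraints on autocovariances were used for Markov chains in \cite{Geyer,BS}.
The excess mass and its link with Grenander's estimator come from \cite{MS,Pol}.
For independent samples from a monotone density, Mukherjee and Sen \cite{MuS}
proved a CLT for plug-in functionals, with $g$ twice differentiable at zero and
under a tail condition. Martingale representations and concentration on Poisson
space are treated in \cite{LP,Wu}. The main new step here is to run such a
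martingale upwards through the trawl set, so that long-lived shocks are revealed
first. This gives a modulus of continuity over all lags without logarithmic
loss, which is what reaches the endpoint $p=3/2$.

\subsection*{Outline of the paper}

Section 2 fixes the model and its normalisation. Section 3 defines the estimator
and states the results, ending with the test. The theorems are proved in Section
4. The appendix deals with studentisation and with the unit-variance
normalisation of \cite{S,SV}.

\section{Preliminaries}

Let $L$ be a homogeneous L\'evy basis on $\R^2$. Thus $L$ is independently
scattered and $\E e^{\ii zL(B)}=e^{\Leb(B)\psi(z)}$, where
\[
\psi(z)=\ii\mu z-\tfrac12b^2z^2
+\int(e^{\ii zx}-1-\ii zx\one_{|x|\leq1})\nu(\dd x).
\]
A variable $L'$ with characteristic exponent $\psi$ is the \emph{L\'evy seed}. We
call it \emph{compound Poisson} if $\psi(z)=\int(e^{\ii zx}-1)\nu(\dd x)$ with
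$0<\nu(\R)<\infty$.

A \emph{trawl function} is a continuous, non-increasing, integrable function
$a:[0,\infty)\to[0,\infty)$ that is not identically zero. Put
\[
\ell(y)=\Leb\{s\geq0:a(s)>y\},\qquad
A_t=\{(r,y):y>0,\ 0\leq t-r<\ell(y)\},\qquad X_t=L(A_t).
\]
This agrees with the usual definition up to null sets. A point $(r,y)$ is born at
time $r$ and lives for a time $\ell(y)$. Both $A_{t+s}\setminus A_t$ and
$A_t\setminus A_{t+s}$ have area
\[
V(s)=\int_0^sa(u)\dd u=\int_0^\infty(\ell(y)\wedge s)\dd y .
\]
For $t_1<\dots<t_k$, the set $\bigcap_jA_{t_j}=A_{t_1}\cap A_{t_k}$ has area
$\int_{t_k-t_1}^\infty a$. By inclusion--exclusion, for a given seed,
\begin{equation}\label{window}
\text{the law of }(X_t)_{0\leq t\leq T}\text{ depends on $a$ only through }
\int_s^\infty a(u)\dd u,\quad 0\leq s\leq T .
\end{equation}

The pairs $(\psi,a)$ and $(\psi/c,ca)$ produce the same process, so a scale has to
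be fixed. In \cite{S,SV} this is done by $\Var(L')=1$. As we assume no moments, we
require instead that
\begin{equation}\label{norm}
-2\,\mathrm{Re}\,\psi(1)=b^2+\int|e^{\ii x}-1|^2\nu(\dd x)=1 .
\end{equation}
The two conventions agree for Gaussian seeds. Condition \eqref{norm} can be
arranged unless $b=0$ and $\nu$ is carried by $2\pi\mathbb Z$. For a
non-deterministic basis, a change of the unit in which $X$ is measured removes
this exception. Except in Corollary \ref{C:unit}, every seed below satisfies
\eqref{norm}. It follows that
\begin{equation}\label{cf}
\E e^{\ii(X_{t+s}-X_t)}=e^{-V(s)} .
\end{equation}

We observe $(X_{k\Delta_n})_{k=0}^n$ and write $T_n=n\Delta_n$. In asymptotic
statements, $\Delta_n\to0$ and $T_n\to\infty$. We write $[x]$ for the integer part
of $x$, and $\|\cdot\|_q$ for the norm of $L^q(\PP)$.

\section{Estimating non-linear functionals of trawl functions}

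In view of \eqref{cf}, set
\[
\hat\varphi_l=\frac1{n-l+1}\sum_{k=0}^{n-l}
\cos\big(X_{(k+l)\Delta_n}-X_{k\Delta_n}\big),\qquad 0\leq l\leq n .
\]
Let $T_n^*=[n/2]\Delta_n$. Define $\hat V(l\Delta_n)=-\log\hat\varphi_l$ for
$l\leq n/2$, and interpolate linearly. Let $\check V$ be the least concave
majorant of $\hat V$ on $[0,T_n^*]$, and let $\check a$ be its right derivative.
Our estimators are
\[
\tilde a=\check a\,\one_{\{\check a>1/T_n\}}\ \text{ on }[0,T_n^*),\qquad
\tilde\Psi_t(g)=\int_0^tg(\tilde a(s))\dd s,\qquad
\tilde\Lambda_t(g)=\int_t^\infty g(\tilde a(s))\dd s,
\]
with $\tilde a=0$ on $[T_n^*,\infty)$. If $\hat\varphi_l\leq0$ for some
$l\leq n/2$, we put $\tilde a\equiv0$. This event has vanishing probability.

\subsection{Limit theorems for $\tilde\Psi(g)$ and $\tilde\Lambda(g)$}

We begin with a finite-sample statement.

\begin{theorem}\label{T:conc}
For every trawl process, every $\Delta_n>0$, all $1\leq l\leq n$ and $x>0$, and
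either choice of sign,
\[
\PP\Big(\pm\big(\hat\varphi_l-e^{-V(l\Delta_n)}\big)\geq x\Big)
\leq\exp\Big(-\frac{(n-l+1)x^2}{10\,l}\Big).
\]
\end{theorem}

Consistency also holds without conditions. In particular, the bias found in
\cite{S} for $g(x)=x^2$ does not occur.

\begin{theorem}\label{T:cons}
For every trawl process and every $k\geq1$,
$\int_0^\infty|\tilde a-a|^k\dd s\overset{\PP}{\to}0$. Hence
$\sup_{t\geq0}|\tilde\Lambda_t(g)-\Lambda_t(g)|\overset{\PP}{\to}0$ whenever
$g\in\mathcal C^1([0,\infty))$, $g(0)=0$ and $g'$ has polynomial growth.
\end{theorem}

For $p>1$, let $\mathfrak G_p$ be the set of
$g\in\mathcal C^1([0,\infty))\cap\mathcal C^2((0,\infty))$ such that
\[
g(0)=g'(0)=0,\qquad |g''(y)|\leq Cy^{p-2}(1+y)^\kappa\quad
\text{for some }C,\kappa\geq0 .
\]
It contains $x^{p'}$ for every $p'\geq p$. The key condition is
\begin{equation}\label{Cp}
\int_0^\infty s\,a(s)^{2p-1}\dd s<\infty .
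\end{equation}
Since $s\,a(s)\leq\int_0^\infty a$, \emph{every trawl function satisfies
\eqref{Cp} when $p\geq3/2$}.

To describe the limit, let $G$ be the continuous centred Gaussian process with
covariance
\[
\Sigma(s,r)=e^{V(s)+V(r)}\int_\R
\Cov\big(\cos(X_s-X_0),\cos(X_{h+r}-X_h)\big)\dd h .
\]
Its existence is shown in Lemma \ref{L:fclt}. Put
\[
Z_t=\int_0^\infty g''(y)\,G(\ell(y)\wedge t)\dd y,\qquad 0\leq t\leq\infty .
\]
For finite $t$, this is $\int_0^tg'(a(s))\dd G(s)$ after an integration by parts.
For $t=\infty$, it is the $L^2(\PP)$ limit of the integrals over
$[\varepsilon,\infty)$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{T:clt}
Let $n\Delta_n^3\to0$ and $g\in\mathfrak G_p$. If $p<3/2$, assume \eqref{Cp}.
Then, for every seed,
\[
\sqrt{T_n}\big(\tilde\Lambda_0(g)-\Lambda_0(g)\big)\overset{d}{\to}Z_\infty .
\]
If moreover $a$ is strictly decreasing, then for every $t_0>0$,
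\[
\sqrt{T_n}\big(\tilde\Psi(g)-\Psi(g),\ \tilde\Lambda(g)-\Lambda(g)\big)
\Longrightarrow(Z,\ Z_\infty-Z)\quad\text{in }\mathcal C([0,t_0],\R^2).
\]
\end{theorem}

Confidence intervals do not require an estimate of $\Sigma$. One can use Student's
statistic on a fixed number of batches, as in \cite{IM}.

\begin{corollary}\label{C:ci}
In the setting of Theorem \ref{T:clt}, let $g''>0$. Fix $B\geq2$ and compute
$\tilde\Lambda_0(g)$ on each of $B$ consecutive blocks of $[n/B]$ increments. Let
$\bar\theta$ and $\hat\sigma$ be the sample mean and standard deviation of the $B$
values. Then $\sqrt B(\bar\theta-\Lambda_0(g))/\hat\sigma$ converges in law to
Student's distribution with $B-1$ degrees of freedom.
\end{corollary}

The normalisation of \cite{S,SV} can be recovered under four moments.

\begin{corollary}\label{C:unit}
Replace \eqref{norm} by $\Var(L')=1$, $\E(L'^4)<\infty$ and
$\mathrm{Re}\,\psi(1)<0$. With $l=[1/\Delta_n]$, put
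\[
\hat c=\frac{\hat V(l\Delta_n)}{\hat V^{(2)}},\qquad
\hat V^{(2)}=\frac1{2(n-l+1)}\sum_{k=0}^{n-l}
\big(X_{(k+l)\Delta_n}-X_{k\Delta_n}\big)^2 .
\]
Then Theorem \ref{T:clt} holds for the functionals of $\tilde a/\hat c$, with a
different centred Gaussian limit.
\end{corollary}

\subsection{Optimality}

In this part $p>1$, $g(x)=x^p$ and $\theta(a)=\int_0^\infty a(s)^p\dd s$. All
lower bounds remain valid for estimators that know the seed and use the whole
path $(X_t)_{0\leq t\leq T_n}$.

\begin{theorem}\label{T:thr}
Let $p<3/2$ and $1<\alpha<3/(2p)$. For every seed and every sequence of
estimators $\hat\theta_n$, there are $c>0$ and a strictly decreasing trawl
function $a(s)\asymp(1+s)^{-\alpha}$ such that
\[
\limsup_{n\to\infty}\PP_a\big(|\hat\theta_n-\theta(a)|
\geq c\,T_n^{1-\alpha p}\big)\geq\tfrac12 .
\]
In particular, $\sqrt{T_n}(\hat\theta_n-\theta(a))$ is not tight.
\end{theorem}

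Together with Theorem \ref{T:clt}, this shows the following when
$n\Delta_n^3\to0$. \emph{For any given seed, $\theta(a)$ can be estimated at rate
$\sqrt{T_n}$ at every trawl function if, and only if, $p\geq3/2$.}

We now describe what happens below the threshold. Given a trawl function
$\bar a$, say that $\hat\theta_n$ \emph{attains} $r_n$ under $\bar a$ if
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{a\leq\bar a}
\PP_a\big(|\hat\theta_n-\theta(a)|>xr_n\big)=0 ,
\]
where the supremum runs over trawl functions. The rate is attained
\emph{uniformly over seeds} if the supremum may also run over all seeds.

\begin{theorem}\label{T:minimax}
Let $n\Delta_n^3\to0$.
\begin{enumerate}
\item If $\bar a$ satisfies \eqref{Cp}, then $\tilde\Lambda_0(g)$ attains
$T_n^{-1/2}$ under $\bar a$, uniformly over seeds. If it does not, then for every
compound Poisson seed no estimator attains $T_n^{-1/2}$ under $\bar a$.
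\item Let $\bar a(s)=K(1+s)^{-\alpha}$ with $K>0$ and $\alpha>1$, and put
\[
r_n=\begin{cases}
T_n^{-1/2}&\text{if }p-1/\alpha>1/2,\\
(T_n^{-1}\log T_n)^{1/2}&\text{if }p-1/\alpha=1/2,\\
T_n^{-(p-1/\alpha)}&\text{if }p-1/\alpha<1/2 .
\end{cases}
\]
Then $\tilde\Lambda_0(g)$ attains $r_n$ under $\bar a$, uniformly over seeds. For
every compound Poisson seed, no estimator attains a rate $\mathrm o(r_n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T:minimax} identifies the worst case over seeds. We do not determine
the best rate for a fixed seed that is not compound Poisson. Nor do we claim that
the variance of $Z_\infty$ is the smallest possible.
\end{remark}

\subsection{A test for finite-range dependence}

The process $X$ is $\tau$-dependent if, and only if, $a(\tau)=0$
\cite[Proposition 1]{S}. Fix a level $\delta\in(0,1)$, let
$l=\lceil\tau/\Delta_n\rceil\leq n/2$, and put
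$x_j=\{10j\log(2/\delta)/(n-j+1)\}^{1/2}$. We reject $\tau$-dependence when
\[
\hat\varphi_l-\hat\varphi_{2l}\geq x_l+x_{2l}.
\]

\begin{corollary}
For every $n$ and every seed, this test has level at most $\delta$. Its power is
at least $1-\delta$ whenever
\[
\int_{l\Delta_n}^{2l\Delta_n}a(s)\dd s\geq2e^{\Leb(A_0)}(x_l+x_{2l}),
\]
and $x_l+x_{2l}=\mathrm O(T_n^{-1/2})$. The test is consistent against every trawl
process that is not $\tau$-dependent.
\end{corollary}

\begin{proof}
The statistic has mean $e^{-V(l\Delta_n)}-e^{-V(2l\Delta_n)}$. This vanishes under
the null hypothesis, and it is always at least
$e^{-\Leb(A_0)}\int_{l\Delta_n}^{2l\Delta_n}a$. By Theorem \ref{T:conc}, a
deviation of size $x_l+x_{2l}$ in a given direction has probability at most
$\delta$. If $a(\tau)>0$, the mean has a positive limit, while the deviations tend
to zero in probability.
\end{proof}

\section{Proofs}

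We first represent the error of $\hat\varphi$ as a martingale in the height $y$,
and we deduce a H\"older bound over all lags. We then write the functionals as
integrals of the excess mass, which reduces the effect of the concave majorant to
a family of maxima. The upper bounds follow from these two steps. The lower bounds
come last.

We drop the index $n$ from $\Delta_n$, $T_n$ and $T_n^*$, and we call
$\Delta\mathbb Z$ the \emph{grid}. Sums over $t$ run over grid points.

\subsection{Preliminary estimates and decompositions}

By the L\'evy--It\^o decomposition \cite{Ped}, we may assume that $L$ is built from
a Gaussian white noise $W$ and an independent Poisson measure $N$ with intensity
$\dd r\,\dd y\,\nu(\dd x)$. Let $\tilde N$ be the compensated measure, and put
$\mathcal N=\tilde N+W\otimes\delta_0$. We use the filtration generated by $W$ and
$N$ up to height $y$. Define
\[
\chi(x,z)=e^{\ii xz}-1\ \ (x\neq0),\qquad\chi(0,z)=\ii bz,\qquad
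\chi_*(x)=|\chi(x,1)| .
\]
Then $\chi_*\leq2$, and $\int\chi_*^2\,\dd(\nu+\delta_0)=1$ by \eqref{norm}. Let
$X_t^y$ be the mass of the part of $A_t$ below height $y$, and set
\[
f_{t,s}=\one_{A_{t+s}}-\one_{A_t},\qquad
v_s(y)=\int_0^y(\ell(u)\wedge s)\dd u,\qquad
\mathcal E_{t,s}(y)=e^{\ii(X^y_{t+s}-X^y_t)+v_s(y)} .
\]
We shall use three elementary facts.
\begin{itemize}
\item For each $y$, the function $f_{t,s}(\cdot,y)$ takes each of the values
$\pm1$ on a set of length $\ell(y)\wedge s$.
\item If $f_{t,s}(r,y)\neq0$, then $r$ or $r+\ell(y)$ lies in $(t,t+s]$.
\item For $s=l\Delta$ and fixed $(r,y)$, the grid points $t$ with
$f_{t,s}(r,y)\neq0$ form at most two runs of consecutive points. Each run has at
most $l\wedge\lceil\ell(y)/\Delta\rceil$ elements.
\end{itemize}

\begin{lemma}\label{L:rep}
For $0<y_1\leq\infty$,
\begin{equation}\label{rep}
\mathcal E_{t,s}(y_1)=1+\int_{y\leq y_1}\mathcal E_{t,s}(y-)\,
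\chi\big(x,f_{t,s}(r,y)\big)\,\mathcal N(\dd r,\dd y,\dd x).
\end{equation}
Let $q\geq2$. If $K$ is predictable and $\|K(r,y,x)\|_q\leq\chi_*(x)k(r,y)$, then
\begin{equation}\label{kunita}
\Big\|\int K\,\dd\mathcal N\Big\|_q
\leq C_q\big(\|k\|_{L^2(\R^2)}+\|k\|_{L^q(\R^2)}\big).
\end{equation}
\end{lemma}

\begin{proof}
The process $y\mapsto X^y_{t+s}-X^y_t$ has independent increments. Moreover,
$\int\psi(f_{t,s}(r,y))\dd r=-(\ell(y)\wedge s)=-v_s'(y)$. So $\mathcal E_{t,s}$
is its exponential martingale, and \eqref{rep} is It\^o's formula.

The inequalities of Burkholder and Kunita \cite{Kun} bound
$\E|\int K\dd\mathcal N|^q$ by a constant, depending only on $q$, times
\[
\E\Big(\int|K|^2\dd r\,\dd y\,\dd(\nu+\delta_0)\Big)^{q/2}
+\E\int|K|^q\dd r\,\dd y\,\dd\nu .
\]
Apply Minkowski's inequality to the first term and $\chi_*^q\leq2^{q-2}\chi_*^2$
to the second.
\end{proof}

For the rest of this subsection, fix a trawl function $\bar a\geq a$ and assume
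that $\Delta\leq1\leq T$. Fix $\gamma\in(1,2)$, put $\vartheta=1-\gamma/2$, and fix
$q>2/\vartheta$. Constants $C$ may depend on $\bar a$, $\gamma$, $q$, $p$ and $g$.
They do not depend on $n$, $a$ or the seed. Define
\begin{gather*}
\lambda(y)=\big(1+\Leb\{\bar a>y\}\big)\one_{y<\bar a(0)},\qquad
Q(S)=\int_0^\infty\Big(1\wedge\frac{\lambda(y)}S\Big)^\gamma\dd y,\\
\omega(S)=\frac ST\Big\{(TQ(S))^{1/2}+(TQ(S))^{1/q}\Big\}.
\end{gather*}
The functions $\lambda$ and $Q$ are non-increasing and integrable, with
$\int Q=\frac\gamma{\gamma-1}\int\lambda$ and $Q\leq\bar a(0)$. In particular,
$y\lambda(y)\leq C$, $y\lambda(y)\to0$ as $y\to0$, and $\omega(T)\to0$.

At grid points $s=l\Delta\leq T^*$, put
\[
\xi(s)=1-e^{V(s)}\hat\varphi_l,\qquad U(s)=\hat V(s)-V(s)=-\log(1-\xi(s)).
\]
Extend both by linear interpolation, and as constants beyond $T^*$. Let
$\Omega_n=\{\sup|\xi|\leq1/2\}$ and $\E^*(\cdot)=\E(\cdot\,\one_{\Omega_n})$. By
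\eqref{rep}, $\xi(s)=-\mathrm{Re}\int K_s\dd\mathcal N$ at grid points, where
\begin{equation}\label{kernel}
K_s(r,y,x)=\frac{\Delta}{T-s+\Delta}\sum_{0\leq t\leq T-s}
\mathcal E_{t,s}(y-)\,\chi\big(x,f_{t,s}(r,y)\big).
\end{equation}
The three facts above give
\begin{equation}\label{Kbound}
|K_s(r,y,x)|\leq C\chi_*(x)\frac{\lambda(y)\wedge s}T\,
\one\{r\in[0,T]\text{ or }r+\ell(y)\in[0,T]\}.
\end{equation}

\begin{lemma}\label{L:holder}
For $S>0$ and $s,s'\in[0,S]$,
\begin{equation}\label{incr}
\|\xi(s)-\xi(s')\|_q\leq C\,(|s-s'|/S)^{\vartheta}\,\omega(S).
\end{equation}
Moreover, $\PP(\Omega_n^c)\leq C\omega(T)^q$, and
\[
Y_S:=\one_{\Omega_n}\sup_{s\neq s'\in[0,S]}
\frac{|U(s)-U(s')|}{(|s-s'|/S)^{\vartheta/2}}
\quad\text{satisfies}\quad\|Y_S\|_q\leq C\omega(S).
\]
\end{lemma}

\begin{proof}
Let $s'<s\leq S\wedge T^*$ be grid points. Put $h=s-s'$ and
$D=\lambda(y)\wedge s$. We claim that
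\begin{equation}\label{Kincr}
\|K_s-K_{s'}\|_q\leq C\chi_*(x)\min\{D,\sqrt{Dh}\}/T .
\end{equation}
For $h\geq D$ this follows from \eqref{Kbound}. So let $h<D$. Note that $yD\leq C$
and $D\leq T/2$. We pass from $K_{s'}$ to $K_s$ in four steps. Each of the first
three costs at most $C\chi_*h/T$.
\begin{enumerate}
\item The prefactor in \eqref{kernel} changes by a relative amount of at most
$2h/T\leq h/D$, and the sum loses $h/\Delta$ terms.
\item The exponent $v_{s'}(y)$ increases by at most $yh\leq Ch/D$.
\item The difference $f_{t,s}-f_{t,s'}=f_{t+s',h}$ is non-zero for at most
$2h/\Delta$ values of $t$.
\item The phase changes by $X^y_{t+s}-X^y_{t+s'}$. Here we may ignore left limits,
since $y$ is fixed.
\end{enumerate}
The fourth step concerns at most two runs $I$ of grid points, each with
$\Delta\#I\leq D$. By the Cauchy--Schwarz inequality, each run costs at most
$C\chi_*\sqrt{DJ}/T$, where
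\[
J=\Delta\sum_{t\in I}\big|e^{\ii(X^y_{t+s}-X^y_{t+s'})}-1\big|^2
=2\Delta\sum_{t\in I}\big\{1-\cos(X^y_{t+s}-X^y_{t+s'})\big\}.
\]
We have $\E J\leq2Dv_h(y)\leq2Dyh\leq Ch$. By \eqref{rep}, $J-\E J$ is a
stochastic integral whose integrand is bounded by $4h\chi_*$. The integrand
vanishes outside a planar set of area at most $2(D+h)y\leq C$, because only
heights below $y$ are involved. Hence $\|J\|_q\leq Ch$ by \eqref{kunita}. This
proves \eqref{Kincr}.

Since $\vartheta<1/2$,
\[
\min\{D,\sqrt{Dh}\}\leq D^{1-\vartheta}h^\vartheta
\leq S\,(h/S)^\vartheta\,(1\wedge\lambda(y)/S)^{\gamma/2}.
\]
For each $y$, the kernels vanish outside a set of values $r$ of length $2T$. Thus
\eqref{kunita} yields \eqref{incr} at grid points. The bound extends to the
interpolant because $\omega(S)/S$ is non-increasing. Indeed, for $S\geq\Delta$ we
use the grid points in $[0,2S]$, and for $S<\Delta$ the interpolant is linear on
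$[0,S]$.

On $\Omega_n$, the grid increments of $U$ are at most twice those of $\xi$ in
absolute value. So \eqref{incr} also holds for $U\one_{\Omega_n}$. Now
$\vartheta/2<\vartheta-1/q$. Kolmogorov's criterion
\cite[Theorem I.2.1]{RY}, after rescaling $[0,S]$ to $[0,1]$, bounds the $L^q$
norm of the $\vartheta/2$-H\"older seminorm of either process by $C\omega(S)$. This
gives the bound on $Y_S$. It also gives $\|\sup|\xi|\|_q\leq C\omega(T)$, since
$\xi(0)=0$.
\end{proof}

We turn to the concave majorant. Let $V_n$ be the linear interpolant of $V$ on the
grid, and let $a_n$ be its right derivative. Then $\hat V=V_n+U$ on $[0,T^*]$, and
$\int|a_n-a|\leq a(0)\Delta$. The number $\ell_n(y)=\Leb\{a_n>y\}$ is a grid
point, $|\ell_n-\ell|\leq\Delta$, and $\ell_n\leq\lambda$. Put
\[
y_0=1/T,\qquad y^*=2\bar a(0),
\]
and take $n$ so large that $y_0\leq y^*$ and $\lambda(y_0/2)\leq T^*$.

The excess masses of $\check a$ and $a_n$ at level $y$ are
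\begin{align*}
\hat M(y)&=\int_0^{T^*}(\check a-y)_+\dd s=\max_{s\leq T^*}\{\hat V(s)-ys\},\\
M_n(y)&=\int_0^\infty(a_n-y)_+\dd s=V_n(\ell_n(y))-y\ell_n(y).
\end{align*}
Consequently, for $y\geq y_0/2$,
\begin{equation}\label{decomp}
\hat M(y)-M_n(y)=U(\ell_n(y))+R(y),\quad
R(y)=\max_{s\leq T^*}\big\{U(s)-U(\ell_n(y))-d_y(s)\big\}\geq0,
\end{equation}
where $d_y(s)=\int_{\ell_n(y)}^s(y-a_n(u))\dd u\geq0$. To control $R$, put
\[
m(z)=\int_0^\infty(Q(s)\wedge z)\dd s,\qquad S(z)=4m(z)/z,\qquad
\eta=\vartheta/8 .
\]
The function $m$ is bounded and non-decreasing, and $m(0+)=0$. Since
$Q(s)\geq\Leb\{\lambda\geq s\}$ and $Q$ is non-increasing,
\begin{equation}\label{facts}
\int_0^z\lambda\leq m(z),\quad\lambda(z/2)\leq\tfrac12S(z),\quad
Q(S(z))\leq z,\quad\int_{S(z)}^\infty Q\leq m(z).
\end{equation}
In particular,
\begin{equation}\label{omegaS}
\omega(S(z))\leq Cm(z)(Tz)^{-1/2}\qquad(z\geq y_0/2).
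\end{equation}

\begin{lemma}\label{L:rem}
The following bounds hold.
\begin{enumerate}
\item $\E^*|\hat M(y)-M_n(y)|\leq Cm(y)(Ty)^{-1/2}$ for $y\geq y_0/2$.
\item $\E^*\int_z^{2z}R(y)\dd y\leq Cz\,m(z)(Tz)^{-1/2-\eta}$ for $z\geq y_0$.
\item $\E^*R(y)\leq C(Ty)^{-q/2}$ for $y\geq y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $\Omega_n$. Let $z\geq y_0/2$, $y\in[z,2z]$, $S=S(z)$ and $S_k=2^kS$.
Then $R\leq R_1+R_2$, where $R_1$ is the maximum in \eqref{decomp} over
$s\leq S\wedge T^*$, and $R_2$ is the positive part of the supremum over the
remaining $s$.

\textbf{Large lags.} By \eqref{facts}, $a_n\leq z/2$ on $[S/2,\infty)$. Hence
$d_y(s)\geq zS_k/8$ for $s\in(S_{k-1},S_k]$ and $k\geq1$. It follows that
\[
R_2(y)\leq\sum_{k\geq1}Y_{S_k}\one\{Y_{S_k}>zS_k/8\}
\leq\sum_{k\geq1}Y_{S_k}^q\,(zS_k/8)^{1-q}.
\]
Since $Q(S_k)\leq z$ and $Tz\geq1/2$, we have
$\omega(S_k)^q\leq C(S_k/T)^q\,TQ(S_k)\,(Tz)^{q/2-1}$. Therefore
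\begin{equation}\label{outer}
\E^*R_2(y)\leq C(Tz)^{-q/2}\sum_{k\geq1}S_kQ(S_k)
\leq C(Tz)^{-q/2}\int_S^\infty Q\leq Cm(z)(Tz)^{-q/2}.
\end{equation}
If $y\geq y^*$, then $\ell_n(y)=0$, $d_y(s)\geq ys/2$ and $Q\leq y$. The same
computation, with $z=y$ and the intervals $(2^{k-1},2^k]$, $k\in\mathbb Z$, proves
part 3.

\textbf{Small lags.} Both $R_1(y)$ and $|U(\ell_n(y))|$ are at most $Y_S$. Taking
$z=y$ and using \eqref{omegaS} and \eqref{outer} proves part 1.

For part 2, let $\delta=\frac12(Tz)^{-1/4}$ and
$w(y)=\ell_n(y-\delta z)-\ell_n(y+\delta z)$. Outside the interval
$[\ell_n(y+\delta z),\ell_n(y-\delta z)]$ we have $|a_n-y|\geq\delta z$. Thus
\[
d_y(s)\geq\delta z\big(|s-\ell_n(y)|-w(y)\big).
\]
A maximiser $\hat s$ in $R_1(y)$ satisfies $d_y(\hat s)\leq Y_S$, because
$R_1(y)\geq0$. So $|\hat s-\ell_n(y)|\leq w(y)+Y_S/(\delta z)$, and
\[
R_1(y)\leq Y_S\Big(\frac{w(y)}S+\frac{Y_S}{\delta zS}\Big)^{\vartheta/2}.
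\]
The integral of $w$ telescopes:
$\int_z^{2z}w\leq2\delta z\,\lambda(z/2)\leq\delta zS$. Jensen's inequality, the
Cauchy--Schwarz inequality and \eqref{omegaS} now give
\[
\E^*\frac1z\int_z^{2z}R_1(y)\dd y
\leq\|Y_S\|_2\Big(\delta+\frac{\E Y_S}{\delta zS}\Big)^{\vartheta/2}
\leq Cm(z)(Tz)^{-1/2-\vartheta/8}.
\]
Adding \eqref{outer} completes the proof.
\end{proof}

Now let $g\in\mathfrak G_p$, take also $q>2(p+\kappa)$, and define
\[
\mathcal L(y_1,y_2)=\int_{y_1}^{y_2}g''(y)\,\xi(\ell_n(y))\dd y,\qquad
\rho_n=\int_{y_0}^{2y^*}y^{p-2}m(y)(Ty)^{-1/2-\eta}\dd y .
\]

\begin{lemma}\label{L:lin}
We have $\E^*\int_{y_0}^\infty|g''|R\,\dd y\leq C\rho_n$ and
\begin{equation}\label{lin}
\E^*\big|\tilde\Lambda_0(g)-\Lambda_0(g)-\mathcal L(y_0,\infty)\big|
\leq C(\Delta+\rho_n).
\end{equation}
For $y_0\leq y_1<y_2\leq\infty$,
\begin{equation}\label{var}
T\,\E\,\mathcal L(y_1,y_2)^2
\leq C\int_{y_1}^\infty\lambda(u)^2(u\wedge y_2)^{2p-2}\dd u .
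\end{equation}
\end{lemma}

\begin{proof}
For the first claim, sum part 2 of Lemma \ref{L:rem} over $z=2^jy_0\leq y^*$. By
part 3, the levels above $y^*$ contribute at most $CT^{-q/2}\leq C\rho_n$.

Replacing $a$ by $a_n$ changes $\Lambda_0(g)$ by at most $C\Delta$. Put
$\tilde M(y)=\int(\tilde a-y)_+\dd s$. Since
$g(x)=\int_0^\infty g''(y)(x-y)_+\dd y$,
\[
\tilde\Lambda_0(g)-\int_0^\infty g(a_n)\dd s
=\int_0^\infty g''(y)\{\tilde M(y)-M_n(y)\}\dd y .
\]
For $y\geq y_0$ we have $\tilde M=\hat M$, so \eqref{decomp} applies. On
$\Omega_n$, $|U-\xi|\leq\xi^2$ at grid points. Also $\xi(\ell_n(y))=0$ for
$y\geq y^*$, and by \eqref{incr} and \eqref{omegaS},
\[
\E\,\xi(\ell_n(y))^2\leq Cm(y)^2(Ty)^{-1}\leq Cm(y)(Ty)^{-1/2-\eta}.
\]
So the levels $y\geq y_0$ contribute $\mathcal L(y_0,\infty)$, up to an error with
mean absolute value at most $C\rho_n$ on $\Omega_n$.

For $y<y_0$, \eqref{facts} gives $0\leq M_n(y)-M_n(y_0)\leq m(y_0)$. Furthermore,
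\[
0\leq\tilde M(y)-\hat M(y_0)\leq y_0\Leb\{\check a>y_0\}
\leq2\{\hat M(y_0/2)-\hat M(y_0)\}.
\]
By part 1 of Lemma \ref{L:rem}, $\E^*|\tilde M(y)-M_n(y)|\leq Cm(y_0)$. These
levels therefore contribute at most $Cy_0^{p-1}m(y_0)\leq C\rho_n$. This proves
\eqref{lin}.

Finally, \eqref{Kbound} and the isometry bound the left-hand side of \eqref{var}
by
\[
C\int_0^\infty\Big(\int_{y_1}^{y_2}y^{p-2}
\big(\lambda(y)\wedge\lambda(u)\big)\dd y\Big)^2\dd u .
\]
The part $y<u$ of the inner integral is at most
$C\lambda(u)(u\wedge y_2)^{p-1}\one_{u>y_1}$. For the part $y>u$, use Hardy's
inequality
\[
\int_0^\infty\Big(\int_u^\infty F(y)\frac{\dd y}y\Big)^2\dd u
\leq4\int_0^\infty F(y)^2\dd y
\]
with $F(y)=y^{p-1}\lambda(y)\one_{[y_1,y_2]}(y)$.
\end{proof}

\begin{lemma}\label{L:rates}
If $\bar a$ satisfies \eqref{Cp}, then
$\int_0^\infty\lambda(u)^2u^{2p-2}\dd u<\infty$, and $\sqrt T\rho_n\to0$ for a
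suitable $\gamma$. If $\bar a(s)=K(1+s)^{-\alpha}$ with $\alpha>1$ and
$p-1/\alpha\leq1/2$, then $\rho_n\leq CT^{1/\alpha-p}$ for a suitable $\gamma$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for any trawl function,
\begin{equation}\label{fubini}
\int_0^\infty\ell(u)^2u^{2p-2}\dd u
=\frac2{2p-1}\int_0^\infty s\,a(s)^{2p-1}\dd s .
\end{equation}
Applied to $\bar a$, this gives the first claim. Next,
\[
Q(S)=\gamma S^{-\gamma}\int_0^Ss^{\gamma-1}\bar a((s-1)_+)\dd s .
\]
Hence, if $1<\beta<\gamma$ and $\bar a(s)=\mathrm O(s^{-\beta})$, then
$Q(s)=\mathrm O(s^{-\beta})$ and $m(y)=\mathrm O(y^{1-1/\beta})$ as $y\to0$. The
same holds with $\mathrm o$ in place of $\mathrm O$. With $H(y)=y^{p-3/2}m(y)$,
\[
\sqrt T\rho_n=\int_1^{2Ty^*}H(u/T)\,u^{-1-\eta}\dd u .
\]

If $p\geq3/2$, then $H(0+)=0$ for any $\gamma$. If $p<3/2$ and \eqref{Cp} holds,
monotonicity gives $\bar a(s)=\mathrm o(s^{-\beta})$ with
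$\beta=2/(2p-1)\in(1,2)$. Choosing $\gamma>\beta$, we again get $H(0+)=0$. In both
cases $\sqrt T\rho_n\to0$ by dominated convergence.

In the polynomial case, $p>1$ forces $\alpha<2$, and we choose $\gamma>\alpha$.
Then $H(u/T)\leq CT^{1/2+1/\alpha-p}$ for $u\geq1$.
\end{proof}

\subsection{Proof of Theorems \ref{T:conc} and \ref{T:cons}}

\begin{proof}[Proof of Theorem \ref{T:conc}]
Let $s=l\Delta$ and $n_l=n-l+1$. By \eqref{rep}, $\hat\varphi_l-e^{-V(s)}$ is the
terminal value of a real martingale in $y$ that starts at zero. Its integrand is
bounded by
\[
\chi_*(x)\,e^{v_s(y)-V(s)}\frac1{n_l}\sum_{0\leq t\leq T-s}|f_{t,s}(r,y)| .
\]
The sum is at most $2l$, and its integral in $r$ equals $2n_lv_s'(y)$. So the
jumps of the martingale are bounded by $c=4l/n_l$. Its predictable quadratic
variation is at most
\[
\frac{2l}{n_l}\int_0^\infty2e^{2(v_s(y)-V(s))}v_s'(y)\dd y
\leq\frac{2l}{n_l}=:v .
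\]
Bernstein's inequality for martingales with bounded jumps \cite{DvZ} bounds each
tail by $\exp\{-x^2/(2v+2cx/3)\}$. We may assume $x\leq2$, and then
$2v+2cx/3\leq10l/n_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cons}]
Take $\bar a=a$. Lemma \ref{L:holder} with $S=T$ gives
$\sup_{s\leq T^*}|\hat V-V|\overset{\PP}{\to}0$. Passing to subsequences, we may
assume almost sure convergence. Then
\[
\hat M(y)\to\sup_{s\geq0}\{V(s)-ys\}=\int_y^\infty\ell(u)\dd u
\qquad\text{for all }y\geq0 .
\]
Put $\check\ell(y)=\Leb\{\check a>y\}$, so that
$\hat M(y)=\int_y^\infty\check\ell$. By convexity, $\check\ell\to\ell$ almost
everywhere. Since the total integrals converge too, Scheff\'e's lemma gives
convergence in $L^1$. Therefore
\[
\int_0^\infty|\tilde a-a|\dd s
=\int_0^\infty|\check\ell(y\vee y_0)-\ell(y)|\dd y
\leq\int_0^\infty|\check\ell-\ell|\dd y+\int_0^{y_0}\check\ell\,\dd y\to0 .
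\]

For $k\geq2$, we have
\[
\int(\tilde a-y^*)_+^k\dd s=k(k-1)\int_{y^*}^\infty(y-y^*)^{k-2}R(y)\dd y .
\]
This is bounded in probability, by part 3 of Lemma \ref{L:rem} with $q$ large. So
$\tilde a$ is bounded in probability in every $L^k(0,\infty)$, and interpolation
gives convergence in each of these spaces. The last assertion follows from
$|g(\tilde a)-g(a)|\leq C(|\tilde a-a|+|\tilde a-a|^k)$ for some $k$.
\end{proof}

\subsection{Proof of Theorem \ref{T:clt}}

Throughout this part, $\bar a=a$. We use Orey's theorem \cite{Orey} in the
following form. Consider a centred triangular array whose rows are $m$-dependent
for a fixed $m$. If the sums of the variances are bounded, Lindeberg's condition
holds, and the variances of the row sums converge to $\sigma^2$, then the row sums
converge in law to $N(0,\sigma^2)$.

\begin{lemma}\label{L:fclt}
The integral defining $\Sigma$ converges absolutely. For every $S>0$, we have
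$\sqrt T\xi\Longrightarrow G$ in $\mathcal C([0,S])$, and
$\sqrt T\sup_{[0,S]}|U-\xi|\overset{\PP}{\to}0$.
\end{lemma}

\begin{proof}
Tightness follows from \eqref{incr}, since $\omega(S)\leq CS/\sqrt T$. The last
claim follows from tightness and the bound $|U-\xi|\leq\xi^2$ at grid points on
$\Omega_n$. It remains to identify the finite-dimensional limits.

Let $\xi^\varepsilon$ and $\Sigma^\varepsilon$ be the analogues of $\xi$ and
$\Sigma$ for the trawl process $X-X^\varepsilon$, whose trawl function is
$(a-\varepsilon)_+$. Each $\mathcal E_{t,s}(\infty)$ is the product of
$\mathcal E_{t,s}(\varepsilon)$ and a bounded factor that depends only on the basis
above height $\varepsilon$. Condition on that part of the basis and apply
\eqref{rep} with $y_1=\varepsilon$. The resulting integrand is bounded by
$C\chi_*s/T$, on a set of area at most $2T\varepsilon$. Hence, at grid points,
\begin{equation}\label{trunc}
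T\,\E|\xi(s)-\xi^\varepsilon(s)|^2\leq C\varepsilon s^2 .
\end{equation}

The process $X-X^\varepsilon$ is $\ell(\varepsilon)$-dependent. Consider finitely
many grid lags $s_n\to s$, and group the summands of $\xi^\varepsilon(s_n)$ into
time blocks of unit length. Any linear combination of the
$\sqrt T\xi^\varepsilon(s_n)$ then becomes a sum of $\mathrm O(T)$ centred
$m$-dependent terms of size $\mathrm O(T^{-1/2})$, with $m$ fixed. The covariance
in the definition of $\Sigma^\varepsilon$ is continuous in $(s,r,h)$. It vanishes
for $|h|>\ell(\varepsilon)+s+r$. By convergence of Riemann sums,
\[
T\,\Cov\big(\xi^\varepsilon(s_n),\xi^\varepsilon(r_n)\big)
\to\Sigma^\varepsilon(s,r).
\]
Orey's theorem thus gives a Gaussian limit with covariance $\Sigma^\varepsilon$.

By \eqref{rep} and the isometry, the covariances defining $\Sigma$ and
$\Sigma^\varepsilon$ are bounded in absolute value by
$C\int_{\R^2}|f_{0,s}f_{h,r}|$. The integral of this bound over $h$ is at most
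$4CrV(s)$. So $\Sigma$ is well defined, and $\Sigma^\varepsilon\to\Sigma$ by
dominated convergence. In view of \eqref{trunc}, letting $\varepsilon\to0$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:clt}]
\textbf{Step 1: The functional $\Lambda_0$.} We have $\sqrt T\Delta\to0$ and
$\PP(\Omega_n)\to1$. By Lemmas \ref{L:lin} and \ref{L:rates},
\[
\sqrt T\big(\tilde\Lambda_0(g)-\Lambda_0(g)\big)
=\sqrt T\mathcal L(y_0,\varepsilon)+\sqrt T\mathcal L(\varepsilon,\infty)
+\mathrm o_\PP(1).
\]
Lemma \ref{L:fclt} and $|\ell_n-\ell|\leq\Delta$ show that the second term
converges in law to $\int_\varepsilon^\infty g''(y)G(\ell(y))\dd y$. By
\eqref{var}, the second moment of the first term is at most
\[
C\int_0^\infty\lambda(u)^2(u\wedge\varepsilon)^{2p-2}\dd u ,
\]
which tends to zero with $\varepsilon$. By \eqref{var} and Fatou's lemma, the same
bound holds for the second moment of
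$\int_{\varepsilon'}^\varepsilon g''(y)G(\ell(y))\dd y$ when
$0<\varepsilon'<\varepsilon$. Thus $Z_\infty$ exists, and the first assertion
follows.

\textbf{Step 2: The majorant is close to $\hat V$.} From now on, $a$ is strictly
decreasing. We show that
\[
e_n:=\sup_{t\leq t_0}\{\check V(t)-\hat V(t)\}=\mathrm o_\PP(T^{-1/2}).
\]
Comparing $\check V$ with the lowest line of slope $a_n(t)$ above $\hat V$ gives
\[
\check V(t)-\hat V(t)\leq\max_{s\leq T^*}
\Big\{U(s)-U(t)-\int_t^s\big(a_n(t)-a_n(u)\big)\dd u\Big\}.
\]
The integral is non-negative. Fix $h\in(0,1)$. Since $a_n\to a$ uniformly, for
large $n$ the integral exceeds a positive constant whenever $t\leq t_0$ and
$|s-t|\geq h$. Also $\sup|U|\overset{\PP}{\to}0$. So, with probability tending to
one, only $|s-t|<h$ matters, and $e_n\leq h^{\vartheta/2}Y_{t_0+1}$. The claim
follows because $\sqrt TY_{t_0+1}$ is bounded in $L^q$ and $h$ is arbitrary.

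\textbf{Step 3: The process $\Psi$.} Let $y_1=a(t_0)/2$. By Theorem \ref{T:cons}
and monotonicity, with probability tending to one, $\tilde a=\check a>y_1$ and
$a_n>y_1$ on $[0,t_0]$. On this event, for $t\leq t_0$ and $y>0$, put
\[
P_t(y)=\int_0^t(\tilde a-y)_+\dd s-\int_0^t(a_n-y)_+\dd s-U(\ell_n(y)\wedge t).
\]
We claim that
\begin{equation}\label{sandwich}
0\leq P_t(y)\leq R(y)\one_{y\geq y_1}+e_n\one_{y<a(0)} .
\end{equation}
If $y<y_1$, then $P_t(y)=\check V(t)-\hat V(t)$, and the claim is clear. Let
$y\geq y_1$. The lower bound follows from
$\int_0^t(\check a-y)_+\geq\hat V(s)-ys$ at $s=\ell_n(y)\wedge t$. If
$\ell_n(y)\leq t$, the upper bound follows from
$\int_0^t(\check a-y)_+\leq\hat M(y)$. If $\ell_n(y)>t$, then $y<a(0)$ and
\[
\int_0^t(\check a-y)_+\dd s\leq\hat M(y)-\int_t^{\ell_n(y)}(\check a-y)\dd s
\leq R(y)+\check V(t)-yt .
\]
This proves \eqref{sandwich}.

Integrate $P_t$ against $g''$, and use Step 2 and Lemmas \ref{L:lin} and
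\ref{L:rates}. Uniformly in $t\leq t_0$,
\[
\sqrt T\big(\tilde\Psi_t(g)-\Psi_t(g)\big)
=\int_0^{a(0)}g''(y)\sqrt T\,U(\ell_n(y)\wedge t)\dd y+\mathrm o_\PP(1).
\]
By Lemma \ref{L:fclt}, the right-hand side converges to $Z$, jointly with the limit
in Step 1. It remains to note that $\tilde\Lambda_t=\tilde\Lambda_0-\tilde\Psi_t$.
\end{proof}

\subsection{Proof of Theorems \ref{T:thr} and \ref{T:minimax}}

\begin{proof}[Proof of Theorem \ref{T:thr}]
Choose $n_k$ so that $t_k=T_{n_k}$ satisfies $t_1\geq1$ and $t_{k+1}>2t_k$. Let
$a_0(s)=(1+s)^{-\alpha}$ and
\[
\phi_k(s)=c_0t_k^{-\alpha}\sin(2\pi s/t_k)\one_{[t_k,2t_k]}(s).
\]
Take $c_0>0$ so small that $|\phi_k|\leq a_0/2$ and $|\phi_k'|\leq|a_0'|/2$ almost
everywhere. For $\sigma\in\{0,1\}^{\mathbb N}$, the function
$a_\sigma=a_0+\sum_k\sigma_k\phi_k$ is a strictly decreasing trawl function
comparable to $a_0$.

The $\phi_k$ have disjoint supports. By convexity, switching $\sigma_k$ from $0$ to
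$1$ increases $\theta(a_\sigma)$ by at least
\[
p\int a_0^{p-1}\phi_k\,\dd s
=p\int_{t_k}^{3t_k/2}\big\{a_0(s)^{p-1}-a_0(s+t_k/2)^{p-1}\big\}\phi_k(s)\dd s
\geq2c\,t_k^{1-\alpha p},
\]
where $c>0$ does not depend on $k$. On the other hand, $\int\phi_j=0$ for all $j$.
By \eqref{window}, the law of $(X_t)_{0\leq t\leq t_k}$ therefore depends only on
$\sigma_1,\dots,\sigma_{k-1}$.

Let
$p_k(\sigma)=\PP_{a_\sigma}(|\hat\theta_{n_k}-\theta(a_\sigma)|\geq
c\,t_k^{1-\alpha p})$. If two sequences differ only in the $k$th place, their
values of $p_k$ add up to at least one. So $p_k$ has mean at least $1/2$ when the
$\sigma_j$ are independent fair bits. By the reverse Fatou lemma,
$\limsup_kp_k(\sigma)\geq1/2$ for some $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:minimax}]
\textbf{Upper bounds.} By Lemmas \ref{L:holder} and \ref{L:lin} and Markov's
inequality, $\tilde\Lambda_0(g)$ attains
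\[
\Delta+\rho_n+T^{-1/2}\Big(\int_{1/T}^\infty\lambda(u)^2u^{2p-2}\dd u\Big)^{1/2}
\]
under $\bar a$, uniformly over seeds. If \eqref{Cp} holds, this is
$\mathrm O(T^{-1/2})$ by Lemma \ref{L:rates}. That covers part 1 and the first case
of part 2. In the other two cases, $\lambda(u)\leq Cu^{-1/\alpha}$, and Lemma
\ref{L:rates} shows that the expression is $\mathrm O(r_n)$.

\textbf{Lower bounds.} We use Le Cam's two-point method. For a compound Poisson
seed,
\[
X_t=\sum_jx_j\one\{r_j\leq t<r_j+\tau_j\},
\]
where the points $(r_j,\tau_j,x_j)$ form a Poisson process with intensity
$\dd r\,(-\dd a(\tau))\,\nu(\dd x)$. Let $a_0=\bar a/2$ and $\pi=-\dd a_0$. For
$u\leq T$ and $\varepsilon>0$, put
\[
F(\tau)=\int_0^\tau a_0(s)^{p-1}\dd s,\qquad
\sigma_u^2=\int_0^uF^2\dd\pi,\qquad
h=\frac{\varepsilon F\one_{(0,u]}}{\sigma_u\sqrt T},\qquad
a_1(s)=\int_s^\infty(1+h)\dd\pi .
\]
Suppose that $\sigma_u>0$ and $h\leq1$. Then $a_1\leq\bar a$ is a trawl function,
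and by convexity,
\[
\theta(a_1)-\theta(a_0)\geq p\int Fh\,\dd\pi=p\varepsilon\sigma_u/\sqrt T .
\]
The path on $[0,T]$ is a function of the points that are alive at some time in
$[0,T]$. The Kullback--Leibler divergence between the two laws of these points is
\[
\nu(\R)\int(T+\tau)\{(1+h)\log(1+h)-h\}\,\pi(\dd\tau)
\leq\nu(\R)\,T\int h^2\dd\pi=\nu(\R)\varepsilon^2 .
\]
Take $\nu(\R)\varepsilon^2\leq1/2$. By Pinsker's inequality, the total variation
distance is at most $1/2$. Hence every estimator satisfies
\begin{equation}\label{twopoint}
\max_{j=0,1}\PP_{a_j}\Big(|\hat\theta_n-\theta(a_j)|
\geq\frac{p\varepsilon\sigma_u}{2\sqrt T}\Big)\geq\frac14 .
\end{equation}

Note that $F(\tau)\geq\tau a_0(\tau)^{p-1}$. If $\bar a$ violates \eqref{Cp}, then
\eqref{fubini} applied to $a_0$ shows that $\sigma_u\to\infty$ as $u\to\infty$. For
each fixed large $u$, we have $h\leq1$ once $n$ is large. So \eqref{twopoint} proves
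part 1.

For part 2, take $u=T^{1/\alpha}$. As $F$ is concave,
\[
\sigma_u^2\geq\tfrac14F(u)^2\,\pi((u/2,u])\geq cF(u)^2/T .
\]
Thus $h\leq1$ if $\varepsilon$ is a small enough constant. Moreover, for large $n$,
\[
\sigma_u^2\geq c\int_1^u\tau^{1-\alpha(2p-1)}\dd\tau\geq c'\,Tr_n^2 ,
\]
and \eqref{twopoint} completes the proof.
\end{proof}

\appendix
\section{Studentisation and the unit-variance normalisation}

\begin{proof}[Proof of Corollary \ref{C:ci}]
By the proof of Theorem \ref{T:clt}, each of the $B$ normalised errors can be
approximated in probability, to any accuracy, by a linear combination of finitely
many values of $\xi^\varepsilon$ computed from its own block. Orey's theorem
applies to these combinations jointly. Their normalised cross-covariances vanish
in the limit, because the range of dependence is fixed. So the errors converge to
$B$ independent copies of $Z_\infty$. It remains to show that
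$\Var(Z_\infty)>0$.

Since $\E\,\mathcal E_{t,s}(y-)=1$, formula \eqref{kernel} gives, for $x\neq0$,
\[
-\E\,\mathrm{Re}\,K_s(r,y,x)
=\frac{(1-\cos x)\Delta}{T-s+\Delta}\sum_{0\leq t\leq T-s}|f_{t,s}(r,y)|\geq0 .
\]
For $r$ away from the ends of $[0,T]$, the quantity $\Delta\sum_t|f_{t,s}(r,y)|$ is
within $2\Delta$ of $2(\ell(y)\wedge s)$. Apply the isometry and Jensen's
inequality to $\mathcal L(\varepsilon,\infty)$, and keep only the Poisson part. Let
$n\to\infty$, noting that second moments converge by \eqref{incr}. Then let
$\varepsilon\to0$. This gives
\[
\Var(Z_\infty)\geq4\int(1-\cos x)^2\nu(\dd x)\int_0^\infty
\Big(\int_0^\infty g''(y)\big(\ell(y)\wedge\ell(u)\big)\dd y\Big)^2\dd u .
\]
The right-hand side is positive unless $\nu$ is carried by $2\pi\mathbb Z$.

In that case $b=1$, and the jumps do not affect the cosines. Then
\[
\Sigma(s,r)=\int_\R\Big\{\cosh\Big(\int_{\R^2}f_{0,s}f_{h,r}\Big)-1\Big\}\dd h>0
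\qquad(s,r>0),
\]
and again $\Var(Z_\infty)>0$, because $g''>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:unit}]
Let $c=-2\,\mathrm{Re}\,\psi(1)$ and $s=l\Delta$. Under \eqref{norm}, the trawl
function is $ca$. Thus $\hat V(s)=c\int_0^sa+U(s)$, while
$\E\hat V^{(2)}=\int_0^sa$.

We first add $\sqrt T(\hat V^{(2)}-\E\hat V^{(2)})$ to the convergence in Lemma
\ref{L:fclt}. Write $X_{t+s}-X_t=\zeta_t+\zeta_t'$, where $\zeta_t$ and $\zeta_t'$
come from below and above height $\varepsilon$. These two parts are independent
and centred. By the formulas for second and fourth cumulants, the autocovariances
of $\zeta_t\zeta_t'$ and of $\zeta_t^2$ at times $t,t'$ are bounded by a constant,
depending on the seed, times $\int_{y\leq\varepsilon}|f_{t,s}f_{t',s}|$. The sum of
this integral over $t'$ is at most $4l\varepsilon s$. So removing $\zeta_t$ changes
$\sqrt T\hat V^{(2)}$ by a variable with variance $\mathrm O(\varepsilon)$, as in
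\eqref{trunc}.

The variables $(\zeta'_t)^4$ are uniformly integrable. Indeed, each $\zeta'_t$ has
the law of a fixed centred L\'evy process with finite fourth moment, evaluated at a
bounded time. This gives Lindeberg's condition and the continuity of the
covariances, so Orey's theorem applies as before. Consequently,
$\sqrt T(\hat c-c)$ is asymptotically centred Gaussian, jointly with $\sqrt T\xi$.

Theorem \ref{T:clt} applies to $g(\cdot/c)\in\mathfrak G_p$. By the mean value
theorem and Theorem \ref{T:cons}, uniformly in $t$,
\[
\int_t^\infty\{g(\tilde a/\hat c)-g(\tilde a/c)\}\dd u
=-\frac{\hat c-c}{c}\Big\{\int_t^\infty a\,g'(a)\dd u+\mathrm o_\PP(1)\Big\}.
\]
The same holds for the integrals over $[0,t]$, and the result follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BN} O.~E. Barndorff-Nielsen. Stationary infinitely divisible processes.
\emph{Braz. J. Probab. Stat.} 25 (2011), 294--322.
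\bibitem{BLSV14} O.~E. Barndorff-Nielsen, A. Lunde, N. Shephard and A.~E.~D.
Veraart. Integer-valued trawl processes: a class of stationary infinitely
divisible processes. \emph{Scand. J. Stat.} 41 (2014), 693--724.
\bibitem{BOP} D. Belomestny, T. Orlova and V. Panov. Statistical inference for
moving-average L\'evy-driven processes: Fourier-based approach. arXiv:1702.02794.
\bibitem{BLSV23} M. Bennedsen, A. Lunde, N. Shephard and A.~E.~D. Veraart.
Inference and forecasting for continuous-time integer-valued trawl processes.
arXiv:2107.03674.
\bibitem{BS} S. Berg and H. Song. Efficient shape-constrained inference for the
autocovariance sequence from a reversible Markov chain. \emph{Ann. Statist.} 51
(2023), 2440--2470.
\bibitem{DvZ} K. Dzhaparidze and J.~H. van Zanten. On Bernstein-type inequalities
for martingales. \emph{Stochastic Process. Appl.} 93 (2001), 109--117.
\bibitem{Geyer} C.~J. Geyer. Practical Markov chain Monte Carlo.
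\emph{Statist. Sci.} 7 (1992), 473--483.
\bibitem{Gold} A. Goldenshluger. Nonparametric estimation of the service time
distribution in the $M/G/\infty$ queue. \emph{Adv. in Appl. Probab.} 48 (2016),
1117--1138.
\bibitem{Gren} U. Grenander. On the theory of mortality measurement, II.
\emph{Skand. Aktuarietidskr.} 39 (1956), 125--153.
\bibitem{IM} R. Ibragimov and U.~K. M\"uller. $t$-statistic based correlation and
heterogeneity robust inference. \emph{J. Bus. Econom. Statist.} 28 (2010),
453--468.
\bibitem{KT} P.~S. Kokoszka and M.~S. Taqqu. Infinite variance stable ARMA
processes. \emph{J. Time Ser. Anal.} 15 (1994), 203--220.
\bibitem{Kun} H. Kunita. Stochastic differential equations based on L\'evy
processes and stochastic flows of diffeomorphisms. In \emph{Real and Stochastic
Analysis}, Birkh\"auser, 2004, 305--373.
\bibitem{LP} G. Last and M.~D. Penrose. Martingale representation for Poisson
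processes with applications to minimal variance hedging.
\emph{Stochastic Process. Appl.} 121 (2011), 1588--1606.
\bibitem{MuS} R. Mukherjee and B. Sen. On efficiency of the plug-in principle for
estimating smooth integrated functionals of a nonincreasing density.
arXiv:1808.07915.
\bibitem{MS} D.~W. M\"uller and G. Sawitzki. Excess mass estimates and tests for
multimodality. \emph{J. Amer. Statist. Assoc.} 86 (1991), 738--746.
\bibitem{NS} C.~M. N{\o}rgaard and O. Sauri. A high-frequency-based Gaussianity
test for a class of L\'evy driven mixed moving average processes.
arXiv:2612.48478.
\bibitem{Orey} S. Orey. A central limit theorem for $m$-dependent random
variables. \emph{Duke Math. J.} 25 (1958), 543--546.
\bibitem{Ped} J. Pedersen. The L\'evy--It\^o decomposition of an independently
scattered random measure. MaPhySto research report, Aarhus, 2003.
\bibitem{Pol} W. Polonik. Density estimation under qualitative assumptions in
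higher dimensions. \emph{J. Multivariate Anal.} 55 (1995), 61--81.
\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer, 1999.
\bibitem{S} O. Sauri. Estimating non-linear functionals of trawl processes.
arXiv:2508.19949.
\bibitem{SV} O. Sauri and A.~E.~D. Veraart. Nonparametric estimation of trawl
processes: theory and applications. arXiv:2209.05894.
\bibitem{Wu} L. Wu. A new modified logarithmic Sobolev inequality for Poisson
point processes and several applications. \emph{Probab. Theory Related Fields} 118
(2000), 427--438.
\end{thebibliography}

\end{document}
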